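\documentclass[paper=a4,english,fontsize=11pt,parskip=half,abstract=true]{scrartcl}
\usepackage{babel}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[left=20mm,right=20mm,top=30mm,bottom=30mm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{thmtools}
\usepackage{mathtools}
\mathtoolsset{centercolon}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}

\title{Sharper bounds for the complement of a union of cosets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\frenchspacing
\maketitle
\renewcommand{\sectionautorefname}{Section}

\begin{abstract}\noindent
Let $A\ne\varnothing$ be the complement of a union of $n$ cosets in a group $G$. Sambale showed that $2^n$ left translates of $A$ cover $G$, so that $|A|\ge|G|/2^n$ for finite $G$. We replace $2^n$ by an optimal bound which takes repeated subgroups into account. We then determine the exact minimum of $|A|$ for every $n$ and every group in a class of finite supersolvable groups. This class contains the supersolvable groups with abelian Sylow $q$-subgroups for odd $q$, and the nilpotent groups whose Sylow $q$-subgroups have class less than $q$ for odd $q$. The minimum is at least $|G|/p^{n/(p-1)}$, where $p$ is the least prime divisor of $|G|$. Finally, in an arbitrary finite group the sets $A$ of size $|G|/2^n$ are precisely the cosets of the subgroups $K$ of index $2^n$ for which $G$ induces a $2$-group on $G/K$.
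\end{abstract}

\section{Introduction}\label{sec:intro}

Two cosets which do not cover a finite group $G$ miss at least a quarter of its elements, and they miss at least a third if $|G|$ is odd. The influence of the prime divisors of $|G|$ on such questions is well understood for abelian groups. Jamison~\cite{Jamison} and Brouwer--Schrijver~\cite{BS} proved that $s(p-1)$ affine hyperplanes are needed to cover all points of $\FF_p^s$ but one. Szegedy~\cite{Szegedy} and Lettl--Sun~\cite{LS} extended this to cosets in finite abelian groups.

Now let $C_1,\ldots,C_n$ be cosets of subgroups of any group $G$ such that
\[
	A:=G\setminus(C_1\cup\ldots\cup C_n)\ne\varnothing.
\]
Sambale~\cite[Theorem~1]{Sambale} recently proved that $G$ is a union of at most $2^n$ left translates of $A$. For finite $G$ this gives the inequality
\begin{equation}\label{eq:old}
	|A|\ge\frac{|G|}{2^n},
\end{equation}
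which he had conjectured with T\u{a}rn\u{a}uceanu~\cite{ST}. Both bounds are optimal as functions of $n$ alone. We improve them by using the subgroups involved and the order of $G$. The first improvement holds for all groups.

\begin{Thm}\label{thm:translates}
Let $H_1,\ldots,H_k$ be subgroups of a group $G$, and let $X_j,Y_j\subseteq G$ be sets of finite sizes $a_j,b_j\ge1$. If $A:=G\setminus(X_1H_1Y_1\cup\ldots\cup X_kH_kY_k)$ is nonempty, then $G$ is a union of at most
\[
	\prod_{j=1}^k\binom{a_j+b_j}{a_j}
\]
left translates of $A$. The bound is attained for every choice of the $a_j$ and $b_j$.
\end{Thm}

Sambale's theorem is the case $a_j=b_j=1$. In general $X_jH_jY_j$ is a union of $a_jb_j$ cosets, for which his bound has the factor $2^{a_jb_j}$. In particular, $a$ left cosets (or $a$ right cosets) of one subgroup contribute $a+1$ instead of $2^a$.

Our main result concerns the group order. Write $N=p_1\cdots p_s$ with primes $p_1\le\ldots\le p_s$, and let
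\[
	f(N):=(p_1-1)+\ldots+(p_s-1)
\]
be the \emph{Mycielski function}. If $n\ge f(N)$, put $\mu(N,n):=1$. Otherwise write $n=(p_1-1)+\ldots+(p_k-1)+r$ with $0\le k<s$ and $0\le r<p_{k+1}-1$, and put
\[
	\mu(N,n):=(p_{k+1}-r)\,p_{k+2}\cdots p_s.
\]
We call a finite supersolvable group $G$ \emph{tame} if, for every odd prime $p$, a Sylow $p$-subgroup $P$ has nilpotency class less than $p$ and satisfies $[P,x]\le Z(P)$ for all $p'$-elements $x\in N_G(P)$. Nothing is required of the Sylow $2$-subgroups. The following groups are tame:
\begin{itemize}
\item supersolvable groups whose Sylow subgroups of odd order are abelian, such as dihedral groups and groups of squarefree order;
\item nilpotent groups whose Sylow $p$-subgroups have class less than $p$ for all odd $p$, such as $2$-groups and groups of class at most $2$.
\end{itemize}

\begin{Thm}\label{thm:main}
Let $G\ne1$ be a tame group, let $p$ be the least prime divisor of $|G|$ and let $n\ge1$. The least size of a nonempty set $A$ which is the complement of at most $n$ cosets in $G$ is exactly $\mu(|G|,n)$. Every such $A$ satisfies
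\[
	|A|\ge\frac{|G|}{p^{n/(p-1)}},
\]
and $G$ is a union of at most $\lceil2n\ln(2n)\,p^{n/(p-1)}\rceil$ left translates of $A$.
\end{Thm}

The value $\mu(|G|,n)$ exceeds $|G|/2^n$ unless $2^n$ divides $|G|$. For instance, six cosets which do not cover a group of order $1155$ miss at least $77$ elements, whereas \eqref{eq:old} guarantees $19$. For tame groups of odd order, the base $2$ in both of Sambale's bounds drops to $p^{1/(p-1)}\le\sqrt3$. For abelian $G$ the value of the minimum can be deduced from \cite{Szegedy} or \cite{LS} by the reduction in \autoref{sec:size}.

We conjecture that $|A|\ge\mu(|G|,n)$ holds in every finite group. We have not been able to prove this, even for $p$-groups of class at least $p$ with $p$ odd. The following weaker statement needs no hypothesis on $G$.

\begin{Cor}\label{cor:sections}
Let $A\ne\varnothing$ be the complement of $n$ cosets in a finite group $G$. Then $|A|\ge\mu(|S|,n)$ for every abelian section $S$ of $G$. In particular, if $G\ne1$ is solvable of derived length $\ell$ and $|A|=1$, then $n\ge f(|G|)/\ell$.
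\end{Cor}

By \cite[Theorem~2]{Sambale}, equality in \eqref{eq:old} forces $A$ to be a coset. We determine which cosets occur, again for all finite groups. Let $K_G$ denote the core of a subgroup $K\le G$.

\begin{Thm}\label{thm:equality}
A subset $A$ of a finite group $G$ is a complement of $n$ cosets with $|A|=|G|/2^n$ if and only if $A=aK$ for some $a\in G$ and $K\le G$ such that $|G:K|=2^n$ and $G/K_G$ is a $2$-group.
\end{Thm}

Our last result deals with covers $G=C_1\cup\ldots\cup C_n$ which are \emph{irredundant}, meaning that no proper subfamily covers $G$. The subgroups $H_i$ in such a cover have finite index by Neumann~\cite{Neumann}, and $|G:H_i|\le2^{n-1}$ by \cite[Theorem~3]{Sambale}. The stronger inequality $f(|G:H_i|)\le n-1$ is due to Berger--Felzenbaum--Fraenkel~\cite{BFF} for partitions of finite solvable groups, and to \cite{Szegedy,LS} for abelian groups.

\begin{Thm}\label{thm:covers}
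Let $G=g_1H_1\cup\ldots\cup g_nH_n$ be an irredundant cover of a group $G$, and let $N$ be the core of $H_1\cap\ldots\cap H_n$. The following hold for $i=1,\ldots,n$.
\begin{enumerate}
\item[(i)] If $G/N$ is tame, then $f(|G:H_i|)\le n-1$. Every subgroup of a tame group attains this bound in a suitable cover.
\item[(ii)] If $|G:H_i|=2^{n-1}$, then $G/(H_i)_G$ is a $2$-group.
\end{enumerate}
\end{Thm}

A right coset is a left coset of a conjugate subgroup, so from now on \emph{coset} means left coset. For a finite group $G$ we denote by $\phi(G)$ the least number of cosets whose union is $G\setminus\{1\}$.

\section{A reduction lemma for normal Sylow subgroups}\label{sec:reduction}

In this section $p$ is an odd prime and $G=P\rtimes T$ is a finite group such that
\begin{itemize}
\item $P\ne1$ is a $p$-group of class less than $p$ and $T$ is a $p'$-group;
\item $[P,T]\le Z(P)$ and $T/C_T(P)$ is abelian of exponent dividing $p-1$.
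\end{itemize}
Our goal is to turn $n$ cosets with union $G\setminus\{1\}$ into at most $n-f(|P|)$ cosets with union $T\setminus\{1\}$.

We use the Lazard correspondence (\cite{Lazard}, see also \cite[Chapter~10]{Khukhro}) in the following form. Every finite $p$-group of class less than $p$ carries an abelian group law $+$ with neutral element $1$ such that every homomorphism between two such groups is additive, and $x+y=xy$ whenever $x$ and $y$ commute. In particular, subgroups of $P$ are additive subgroups, a normal subgroup has the same cosets for both laws, and $T$ acts on $(P,+)$ by conjugation.

Let $p^d$ be the exponent of $(P,+)$, let $\eta$ be a primitive complex $p^d$-th root of unity and put $\zeta:=\eta^{p^{d-1}}$. Let $E$ be the subgroup of order $p-1$ of $(\ZZ/p^d\ZZ)^\times$. Its elements are pairwise incongruent modulo $p$. For $S\le T$, the hypothesis on $T/C_T(P)$ implies that every quotient of the $S$-module $(P,+)$ is a direct sum of eigenspaces, on each of which $S$ acts through a homomorphism $S\to E$.

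\begin{Lem}\label{lem:character}
Let $C$ be a coset in $G$ with $1\notin C$ and $C\cap P\ne\varnothing$. Then there are a subgroup $S\le T$, a homomorphism $\epsilon\colon S\to E$, a character $\chi$ of $(P,+)$ and an integer $e\ge0$ such that
\begin{enumerate}
\item[(a)] $\chi(tvt^{-1})=\chi(v)^{\epsilon(t)}$ for all $t\in S$ and $v\in P$;
\item[(b)] if $v\in P$, $t\in T$ and $vt\in C$, then $t\in S$ and $\chi(v)=\zeta\eta^{(1-\epsilon(t))e}$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $C$ be a coset of $H$. Put $H_0:=H\cap P$ and $S:=PH\cap T$. By the Schur--Zassenhaus theorem, $H_0$ has a complement in $H$. This is also a complement of $P$ in $PH$, so it equals $uSu^{-1}$ for some $u\in P$. Coprime action gives $P=[P,T]C_P(T)$, so we may take $u\in[P,T]\le Z(P)$. Then $S$ normalizes $H_0$.

Let $P=P_1\ge P_2\ge\ldots$ be the lower central series. Since $1\notin C$, there is a largest $j$ with $C\cap P_j\ne\varnothing$. Choose $g\in C\cap P_j$, so that $C=gH$. The subgroup $M:=P_{j+1}H_0$ is $S$-invariant, and $g\notin M$ by the choice of $j$. As $g$ is central modulo $P_{j+1}$, we have $gh\in g+h+P_{j+1}$ for all $h\in H_0$. Hence
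\begin{equation}\label{eq:affine}
	gH_0\subseteq g+M.
\end{equation}
The image of $g$ in $(P,+)/M$ has a nontrivial component in some eigenspace of $S$. Let $\epsilon\colon S\to E$ belong to this eigenspace. Compose the projection onto it with a character which is nontrivial on the component of $g$, and pass to a suitable power. This yields a character $\chi$ of $(P,+)$ which is trivial on $M$ and satisfies (a) and $\chi(g)=\zeta$. Write $\chi(u)=\eta^e$ with $e\ge0$.

Every element of $C$ has the form $gh\,utu^{-1}$ with $h\in H_0$ and $t\in S$. Since $u$ and $tut^{-1}$ lie in $Z(P)$, this element equals $vt$ with $v=gh+u-tut^{-1}$. Now (b) follows from \eqref{eq:affine} and (a).
\end{proof}

The next proof starts from the divisibility argument of Szegedy~\cite{Szegedy} and Lettl--Sun~\cite{LS}, which shows that at least $f(|P|)$ of the cosets meet $P$. The new step is to use the surplus. It bounds the multiplicities of a polynomial at $p-2$ points of a curve, and these multiplicities count cosets in $T$.

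\begin{Lem}\label{lem:reduction}
We have $\phi(G)\ge f(|P|)+\phi(T)$.
\end{Lem}

\begin{proof}
Let $G\setminus\{1\}=C_1\cup\ldots\cup C_n$ and $I:=\{i:C_i\cap P\ne\varnothing\}$. For $i\in I$ choose $S_i,\epsilon_i,\chi_i,e_i$ as in \autoref{lem:character}. By the orthogonality relations, the multilinear polynomial
\[
	\Psi:=\frac1{|P|}\sum_{v\in P}\,\prod_{i\in I}\bigl(\chi_i(v)-Y_i\bigr)
\]
in the variables $Y_i$ has integer coefficients. Therefore $h(X):=\Psi\bigl((\zeta X^{e_i})_{i\in I}\bigr)$ lies in $\ZZ[\zeta][X]$. Every $v\in P\setminus\{1\}$ belongs to some $C_i$ with $i\in I$, and then $\chi_i(v)=\zeta$ by (b). Consequently
\begin{equation}\label{eq:h1}
	h(1)=\Psi(\zeta,\ldots,\zeta)=\frac{(1-\zeta)^{|I|}}{|P|}\ne0.
\end{equation}

For $\theta\in E$ and $i\in I$ put $y_{\theta,i}:=\zeta\eta^{(1-\theta)e_i}$. Let $\theta\ne1$ and expand
\begin{equation}\label{eq:taylor}
	\Psi=\sum_{J\subseteq I}c_{\theta,J}\prod_{i\in J}(Y_i-y_{\theta,i}).
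\end{equation}
Since $\Psi\ne0$, we can choose a set $J_\theta$ of least size with $c_{\theta,J_\theta}\ne0$. After the substitution $Y_i=\zeta X^{e_i}$, every factor $Y_i-y_{\theta,i}$ vanishes at $X=\eta^{1-\theta}$. So $h$ vanishes there to order at least $|J_\theta|$.

As $\theta\not\equiv1\pmod p$, the number $\eta^{1-\theta}$ is a primitive $p^d$-th root of unity. Its minimal polynomial over $\QQ(\zeta)$ is $X^{p^{d-1}}-\zeta^{1-\theta}$. These polynomials are monic and pairwise distinct, whence
\[
	\prod_{\theta\in E\setminus\{1\}}\bigl(X^{p^{d-1}}-\zeta^{1-\theta}\bigr)^{|J_\theta|}
	\quad\text{divides}\quad h\quad\text{in }\ZZ[\zeta][X].
\]
In $\ZZ[\zeta]$, each $1-\zeta^{1-\theta}$ is associated to the prime $1-\zeta$, and $|P|$ is associated to $(1-\zeta)^{f(|P|)}$. Setting $X=1$ and using \eqref{eq:h1}, we obtain
\begin{equation}\label{eq:surplus}
	\sum_{\theta\in E\setminus\{1\}}|J_\theta|\le|I|-f(|P|).
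\end{equation}

Consider the subsets
\[
	D_i:=PC_i\cap T\quad(i\notin I),\qquad
	D_{\theta,i}:=\{t\in S_i:\epsilon_i(t)=\theta\}\quad(\theta\in E\setminus\{1\},\ i\in J_\theta)
\]
of $T$. Each is empty or a coset, and none contains $1$. By \eqref{eq:surplus} there are at most $n-f(|P|)$ of them. It remains to show that they cover $T\setminus\{1\}$.

Let $t\in T\setminus\{1\}$ lie in no $D_i$. Then $Pt$ is covered by the $C_i$ with $i\in I$. For $\theta\in E$ put
\[
	I_\theta:=\{i\in I:t\in S_i,\ \epsilon_i(t)=\theta\},\qquad
	V_\theta:=\{v\in P:tvt^{-1}=\theta v\},
\]
so that $(P,+)$ is the direct sum of the $V_\theta$. If $i\in I_\theta$ and $v\in V_{\theta'}$ with $\theta'\ne\theta$, then (a) gives $\chi_i(v)^{\theta'-\theta}=1$ and thus $\chi_i(v)=1$. So for $i\in I_\theta$ the value of $\chi_i$ depends only on the component in $V_\theta$.

We claim that some $\theta\in E$ has the following property:
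\begin{equation}\label{eq:blocked}
	\text{for every }v\in P\text{ there is an }i\in I_\theta\text{ with }\chi_i(v)=y_{\theta,i}.
\end{equation}
Otherwise we find for each $\theta$ an element $v_\theta\in V_\theta$ with $\chi_i(v_\theta)\ne y_{\theta,i}$ for all $i\in I_\theta$. Put $v:=\sum_\theta v_\theta$. By (b), the element $vt$ lies in no $C_i$ with $i\in I$, a contradiction.

Fix $\theta$ as in \eqref{eq:blocked}. Taking $v=1$ shows that $\theta\ne1$, because $y_{1,i}=\zeta$. By \eqref{eq:blocked}, $\Psi$ becomes the zero polynomial when we substitute $Y_i=y_{\theta,i}$ for all $i\in I_\theta$. In \eqref{eq:taylor} this means that $c_{\theta,J}=0$ whenever $J\cap I_\theta=\varnothing$. Hence there is an $i\in J_\theta\cap I_\theta$, and $t\in D_{\theta,i}$.
\end{proof}

\section{Covering by translates}\label{sec:translates}

The proof of \autoref{thm:translates} refines the polynomial argument of \cite[Lemma~4]{Sambale}, where symmetry in two variables is used to get a strict inequality. The underlying estimate is a form of Alon's skew version of the Bollob\'as set pair inequality~\cite{Alon}. The skew form also makes a separate treatment of infinite groups unnecessary.

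\begin{proof}[Proof of \autoref{thm:translates}]
After multiplying $A$ and the $X_j$ on the left by a suitable element, we may assume that $1\in A$. Let $t_1,\ldots,t_m\in G$ satisfy $t_l\notin t_iA$ whenever $i<l$. It suffices to bound $m$, because for a longest such sequence the sets $t_iA$ cover $G$.

For each $j$ choose an injective map $\lambda_j$ from the finitely many cosets $t_ixH_j$ and $t_iy^{-1}H_j$, where $1\le i\le m$, $x\in X_j$ and $y\in Y_j$, into $\QQ$. With variables $Z_{j,x}$ for $x\in X_j$ define
\[
	F_l:=\prod_{j=1}^k\,\prod_{x\in X_j}\,\prod_{y\in Y_j}\bigl(Z_{j,x}-\lambda_j(t_ly^{-1}H_j)\bigr),
	\qquad
	\alpha_i:=\bigl(\lambda_j(t_ixH_j)\bigr)_{j,x}.
\]
The equation $t_ixH_j=t_ly^{-1}H_j$ is equivalent to $t_l\in t_ixH_jy$. So $F_l(\alpha_i)\ne0$ if and only if $t_l\in t_iA$. The matrix $(F_l(\alpha_i))$ is therefore triangular with nonzero diagonal, and $F_1,\ldots,F_m$ are linearly independent.

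For every $j$, each $F_l$ is symmetric in the $a_j$ variables $Z_{j,x}$ and has degree at most $b_j$ in each of them. The polynomials with these properties form a space of dimension $\prod_j\binom{a_j+b_j}{a_j}$, which proves the bound.

For the sharpness it is enough to treat $k=1$ and to take direct products. Let $G$ be the symmetric group on a disjoint union $B\cup B'$ with $|B|=b$ and $|B'|=a$, and let $H$ be the stabilizer of a point $\omega$. Let $X$ contain one element mapping $\omega$ to $\beta'$ for each $\beta'\in B'$, and let $Y$ contain one element mapping $\beta$ to $\omega$ for each $\beta\in B$. Then $XHY$ consists of the permutations which move some point of $B$ into $B'$. Its complement is the setwise stabilizer of $B$, a subgroup of index $\binom{a+b}{a}$.
\end{proof}

Lower bounds on $|A|$ can be converted back into bounds on the number of translates at a small cost. We do this by averaging the weight argument of \cite[Lemma~6]{Sambale}.

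\begin{Lem}\label{lem:average}
Let $A\ne\varnothing$ be the complement of $n\ge1$ cosets in a finite group $G$. Then $G$ is a union of at most $\lceil2n\ln(2n)|G|/|A|\rceil$ left translates of $A$.
\end{Lem}

\begin{proof}
Let $U=g_1H_1\cup\ldots\cup g_nH_n$ be the complement of $A$ and put $\delta:=|A|/|G|$. We choose translates one at a time and write the part of $G$ not yet covered as the union of a list of cosets. Each member $D$ of the list has a label $J\subseteq\{1,\ldots,n\}$, is a coset of $\bigcap_{i\in J}H_i$ and has weight $(2n)^{n-|J|}$. Initially the list consists of $G$ with label $\varnothing$.

Suppose that $tA$ is chosen next. We keep $D$ if $D\subseteq tU$. Otherwise $D\cap tg_iH_i=\varnothing$ for $i\in J$, and we replace $D$ by the nonempty sets $D\cap tg_iH_i$ with $i\notin J$, labeled by $J\cup\{i\}$. Together they have at most half the weight of $D$. For a fixed $D$ this second case occurs for at least $|A|$ elements $t$, since a given element of $D$ lies in $tA$ for exactly $|A|$ of them. Hence some $t$ multiplies the total weight by a factor of at most $1-\delta/2<e^{-\delta/2}$. After $\lceil2n\ln(2n)/\delta\rceil$ steps the total weight is less than $1$, so the list is empty.
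\end{proof}

\section{The minimal size of the complement}\label{sec:size}

If $G=G_0>\ldots>G_s=1$ is a chain of subgroups with prime indices, then $G_{j-1}\setminus G_j$ is a union of $|G_{j-1}:G_j|-1$ cosets. Thus
\begin{equation}\label{eq:upper}
	\phi(G)\le f(|G|)\qquad\text{for solvable }G.
\end{equation}

\begin{Lem}\label{lem:phi}
If $G$ is tame, then $\phi(G)=f(|G|)$.
\end{Lem}

\begin{proof}
We prove $\phi(G)\ge f(|G|)$ by induction on $|G|$. For a $2$-group, \eqref{eq:old} gives $\phi(G)\ge\log_2|G|=f(|G|)$. Otherwise the largest prime divisor $p$ of $|G|$ is odd. Since $G$ is supersolvable, $G=P\rtimes T$ with a Sylow $p$-subgroup $P$. By tameness, $P$ has class less than $p$ and $[P,T]\le Z(P)$.

The chief factors of $G$ below $P$ have order $p$. An element of $T$ which centralizes all of them centralizes $P$ by coprime action. So $T/C_T(P)$ embeds into a direct product of cyclic groups of order $p-1$, and \autoref{lem:reduction} applies. The Sylow subgroups of $T$ are Sylow subgroups of $G$, so $T$ is tame. By induction, $\phi(G)\ge f(|P|)+f(|T|)=f(|G|)$.
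\end{proof}

The passage from one uncovered element to many leads to the minimization problem in the theorem of Alon and F\"uredi on grids~\cite{AF}.

\begin{Lem}\label{lem:mu}
Let $N=p_1\cdots p_s>1$ with primes $p_1\le\ldots\le p_s$. Then $\mu(N,n)$ is the minimum of $y_1\cdots y_s$ over all integers $1\le y_j\le p_j$ with $\sum_j(p_j-y_j)\le n$. Moreover, $\mu(N,n)\ge N/p_1^{n/(p_1-1)}$.
\end{Lem}

\begin{proof}
The first claim is clear for $n\ge f(N)$, so let $n<f(N)$ and let $y$ be a minimizer. Then $\sum_j(p_j-y_j)=n$, since otherwise some $y_j>1$ could be lowered. Sorting preserves the constraints, so we may assume $y_1\le\ldots\le y_s$. If $y_i>1$ and $y_j<p_j$ for some $i<j$, then replacing $(y_i,y_j)$ by $(y_i-1,y_j+1)$ decreases the product. Hence $y=(1,\ldots,1,p_{k+1}-r,p_{k+2},\ldots,p_s)$ with $k$ and $r$ as in the definition of $\mu$.

The logarithm is concave and $x^{1/(x-1)}$ is decreasing for $x>1$. Therefore
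\[
	\frac{p_j}{y_j}\le p_j^{(p_j-y_j)/(p_j-1)}\le p_1^{(p_j-y_j)/(p_1-1)}.
\]
Taking the product over $j$ proves the second claim.
\end{proof}

\begin{proof}[Proof of \autoref{thm:main}]
Write $|G|=p_1\cdots p_s$ with $p_1\le\ldots\le p_s$. Being supersolvable, $G$ has a chain $G=G_0>\ldots>G_s=1$ with $|G_{j-1}:G_j|=p_j$.

Let $A\ne\varnothing$ be the complement of at most $n$ cosets. Starting with $D_0:=G$, we choose cosets $D_j$ of $G_j$ as follows. Let $y_j$ be the number of cosets of $G_j$ in $D_{j-1}$ which meet $A$, and let $D_j$ be one of these with $|A\cap D_j|$ minimal. Then $|A\cap D_{j-1}|\ge y_j|A\cap D_j|$, and $D_s=\{a\}$ for some $a\in A$. Hence $|A|\ge y_1\cdots y_s$.

The original cosets, together with the $y_j-1$ cosets rejected in step $j$ for $j=1,\ldots,s$, have union $G\setminus\{a\}$. Translating by $a^{-1}$ and applying \autoref{lem:phi} gives
\[
	n+\sum_{j=1}^s(y_j-1)\ge\sum_{j=1}^s(p_j-1).
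\]
So $\sum_j(p_j-y_j)\le n$, and \autoref{lem:mu} yields $|A|\ge\mu(|G|,n)\ge|G|/p^{n/(p-1)}$. The bound on the number of translates now follows from \autoref{lem:average}.

If $n\ge f(|G|)$, the value $\mu(|G|,n)=1$ is attained by \eqref{eq:upper}. Otherwise let $k$ and $r$ be as in the definition of $\mu$. Cover $G\setminus G_k$ by $(p_1-1)+\ldots+(p_k-1)$ cosets and add $r$ cosets of $G_{k+1}$ in $G_k$. These $n$ cosets miss exactly $\mu(|G|,n)$ elements.
\end{proof}

For \autoref{cor:sections} we use the following observation of Thompson~\cite{Thompson} (see Sabatini~\cite{Sabatini}): if $P$ is a finite $p$-group with $|R:R'|<|P:P'|$ for all $R<P$, then $P$ has class at most $2$.

\begin{proof}[Proof of \autoref{cor:sections}]
We may assume $S\ne1$ and $n\ge1$. Choose $Q\le G$ minimal such that $|S|$ divides $|Q:Q'|$. If $Q=MQ'$ with $M\le Q$, then $Q/Q'$ is a quotient of $M/M'$ and so $M=Q$. Thus $Q'$ lies in the Frattini subgroup of $Q$, and $Q$ is nilpotent. By minimality, each Sylow subgroup of $Q$ satisfies Thompson's hypothesis. Hence $Q$ has class at most $2$ and is tame.

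For $a\in A$, the set $a^{-1}A\cap Q$ is nonempty and is the complement of at most $n$ cosets in $Q$. So $|A|\ge\mu(|Q|,n)$ by \autoref{thm:main}. Since $|S|$ divides $|Q|$, \autoref{lem:mu} shows that $\mu(|Q|,n)\ge\mu(|S|,n)$.

If $|A|=1$, this means $n\ge f(|S|)$. The last claim follows by summing over the factors $S$ of the derived series.
\end{proof}

\section{The extremal sets}\label{sec:equality}

We need \cite[Theorem~2]{Sambale}: if the complement $A$ of $g_1H_1\cup\ldots\cup g_nH_n$ in a finite group $G$ has size $|G|/2^n$, then $A$ is a coset of $H_1\cap\ldots\cap H_n$. As in the proof given there, we obtain a basis of the multilinear polynomials. This time we use indeterminates as coefficients and look at the poles of the interpolation formula.

\begin{proof}[Proof of \autoref{thm:equality}]
If $|G:K|=2^n$ and $G/K_G$ is a $2$-group, there is a chain $G=G_0>\ldots>G_n=K$ with all indices equal to $2$. Then $aK$ is the complement of the $n$ cosets $a(G_{j-1}\setminus G_j)$.

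Conversely, let $A$ be the complement of $g_1H_1\cup\ldots\cup g_nH_n$ with $|A|=|G|/2^n$. After a translation we have $A=K:=H_1\cap\ldots\cap H_n$ and $|G:K|=2^n$. Take an indeterminate $z_{i,\omega}$ for each $i$ and each $\omega\in G/H_i$, and let $L$ be the field they generate over $\QQ$. For $x\in G$ put
\[
	F_x:=\prod_{i=1}^n(X_i-z_{i,xH_i}),\qquad
	\alpha_x:=(z_{1,xg_1H_1},\ldots,z_{n,xg_nH_n}).
\]
Then $F_y(\alpha_x)\ne0$ if and only if $y\in xK$. Let $R$ be any left transversal of $K$ in $G$. The $2^n$ polynomials $F_x$ with $x\in R$ are linearly independent, so they form a basis of the multilinear polynomials in $L[X_1,\ldots,X_n]$. Expanding the constant $1$ in this basis gives $1=\sum_{x\in R}F_x/F_x(\alpha_x)$. At $X_1=\ldots=X_n=0$ this reads
\begin{equation}\label{eq:identity}
	\sum_{x\in R}\,\prod_{i=1}^nw_i(xH_i,xg_iH_i)=1,
	\qquad\text{where}\quad
	w_i(\omega,\omega'):=\frac{z_{i,\omega}}{z_{i,\omega}-z_{i,\omega'}}\quad(\omega\ne\omega').
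\end{equation}

Note that $w_i(\omega,\omega')+w_i(\omega',\omega)=1$. For fixed $i$, choose one ordering of each two-element subset of $G/H_i$. The corresponding functions $w_i(\omega,\omega')$ have different poles, so together with $1$ they are linearly independent over $\QQ$. Different indices $i$ involve disjoint sets of indeterminates. Hence the products with one factor from each of these $n$ families are linearly independent as well. It follows that \eqref{eq:identity} remains true when the $w_i$ are replaced by any rational-valued functions $s_i$ with
\begin{equation}\label{eq:tournament}
	s_i(\omega,\omega')+s_i(\omega',\omega)=1\qquad(\omega\ne\omega').
\end{equation}

Now let $c\in G$ have odd order. No power of $c$ interchanges two elements of $G/H_i$, so $(\omega,\omega')$ and $(\omega',\omega)$ lie in different $\langle c\rangle$-orbits. We can therefore choose $\langle c\rangle$-invariant functions $s_i$ with values in $\{0,1\}$ which satisfy \eqref{eq:tournament}. Define
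\[
	\sigma\colon G\to\{0,1\}^n,\qquad x\mapsto\bigl(s_i(xH_i,xg_iH_i)\bigr)_{i=1}^n.
\]
The function $1-s_i$ also satisfies \eqref{eq:tournament}. Substituting $s_i$ or $1-s_i$ for each $w_i$ in \eqref{eq:identity}, we see that $\sigma$ takes every value exactly once on $R$. Since $R$ was arbitrary, $\sigma(x)=\sigma(y)$ implies $xK=yK$. But $\sigma(cx)=\sigma(x)$ for all $x\in G$, so $c$ acts trivially on $G/K$. Thus $K_G$ contains all elements of odd order, and $G/K_G$ is a $2$-group.
\end{proof}

\section{Indices in irredundant covers}\label{sec:covers}

\begin{proof}[Proof of \autoref{thm:covers}]
By Neumann's lemma $G/N$ is finite, so we may assume that $G$ is finite and $N=1$. The set $A:=G\setminus\bigcup_{j\ne i}g_jH_j$ is a nonempty subset of $g_iH_i$. After a translation we have $1\in A\subseteq H_i$.

(i) By \eqref{eq:upper}, $H_i\setminus\{1\}$ is a union of at most $f(|H_i|)$ cosets. Together with the $g_jH_j$ for $j\ne i$, these have union $G\setminus\{1\}$. \autoref{lem:phi} gives
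\[
	n-1\ge f(|G|)-f(|H_i|)=f(|G:H_i|).
\]
Every subgroup $H$ of a finite supersolvable group $G$ is joined to $G$ by a chain with prime indices. Hence $H$ occurs in a partition of $G$ into $1+f(|G:H|)$ cosets.

(ii) By \eqref{eq:old} we have $|A|\ge|G|/2^{n-1}=|H_i|$, so $A=H_i$. Now \autoref{thm:equality}, applied to the $n-1$ cosets $g_jH_j$ with $j\ne i$, shows that $G/(H_i)_G$ is a $2$-group.
\end{proof}

\end{document}
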